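\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rb}{\bar\rho}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
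\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The integral span of Gross vectors]{The integral span of Gross vectors at prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>3$ be a prime. Kazalicki and Slijep\v cevi\'c proved that the Gross
vectors of level $p$, restricted to the set $S_p$ of supersingular
$j$-invariants in $\F_p$, span $\F_2^{S_p}$. We study the Hecke module $\GG$
generated by these vectors, over $\Z$ and on all supersingular coordinates.
We prove that $\GG$ maps onto $\Z^{S_p}$, and that discriminants of absolute
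value at most $p+1$ suffice. This bound is optimal up to a factor $15/4$.
Modulo $2$, the fundamental discriminants alone span the image of $\GG$ on all
coordinates, and we compute this image away from the eigenvalue $t_2=1$.

At a prime $\ell\nmid2p$ we show that $\GG$ is locally generated by one Gross
vector. It is everything at Eisenstein ideals, and elsewhere it is cut out by
a square root of the winding ideal. At non-ordinary ideals this last statement
relies on a preprint of Fouquet and Wan.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p>3$. Let $E_i$, $i\in S$, represent the supersingular elliptic
curves over $\overline\F_p$, and let $S_p$ be the set of $i$ with
$j(E_i)\in\F_p$. Put $R_i=\End(E_i)$ and $w_i=\#R_i^\times/2$. For an integer
$D>0$ let
\[
  L_i=\{y\in\Z+2R_i:\tr y=0\},\qquad
  m_i(D)=\tfrac12\#\{y\in L_i:\Nr y=D\}.
\]
The Brandt module $X=\bigoplus\Z e_i$ has the pairing
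$\langle e_i,e_j\rangle=w_i\delta_{ij}$ and self-adjoint Hecke operators $t_n$,
which generate a ring $\T$. The operator $t_p$ permutes the $e_i$ by Frobenius.
We identify the dual lattice $X^\vee$ with $\Z^S$ through the basis $e_i/w_i$.
The \emph{Gross vector} of discriminant $-D$ \cite[Section~12]{Gross} is then
\[
  b_D=\bigl(m_i(D)\bigr)_{i\in S}\in X^\vee .
\]
It vanishes if $-D$ is not a discriminant or if $\leg{-D}p=1$.

\begin{definition*}
As in \cite{KS}, we call $-D$ \emph{admissible} if it is a fundamental
discriminant and $\leg{-D}p=-1$. The \emph{Gross module} $\GG\subset X^\vee$ is
the $\T$-module generated by the $b_D$ with $-D$ admissible. Equivalently, by
\eqref{eq:hecke} below, $\GG$ is the $\Z$-span of all $b_D$ with $p\nmid D$.
\end{definition*}

Kazalicki and Slijep\v cevi\'c \cite[Theorem~1.1]{KS} proved that the admissible
Gross vectors span $\F_2^{S_p}$, and deduced a parity conjecture of Kazalicki
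and Kohen. Their theorem concerns the prime $2$ only. It gives no bound for $D$,
and it sees $p^{1/2+o(1)}$ of the roughly $p/12$ coordinates. Our first result
deals with the first two points.

\begin{theorem}[Integral spanning]\label{thm:integral}
For every prime $p>3$, the vectors
\[
  \bigl(m_i(D)\bigr)_{i\in S_p},\qquad 0<D\le p+1,\quad D\ne p,
\]
generate $\Z^{S_p}$. For all large $p\equiv11,14\pmod{15}$, those with
$D<4p/15$ do not even span $\Q^{S_p}$.
\end{theorem}

The other two theorems concern all of $S$. A subscript $\m$ denotes completion
at a maximal ideal $\m$ of $\T$.

\begin{theorem}[The span modulo $2$]\label{thm:two}
Let $\mathcal R\subset\F_2^S$ be the $\F_2$-span of the admissible Gross vectors.
\begin{enumerate}
\item $\mathcal R$ is the whole image of $\GG$ in $\F_2^S$. In particular it is
a Hecke module.
\item Suppose that $2\in\m$ and $t_2-1\notin\m$. Then $\mathcal R_\m$ is the
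submodule of $X^\vee_\m/2X^\vee_\m$ annihilated by the ideal
$\{t\in\T_\m/2\T_\m:t^2=0\}$.
\end{enumerate}
\end{theorem}

The spanning theorem of \cite{KS} follows from Theorem~\ref{thm:integral}
reduced modulo $2$, together with Theorem~\ref{thm:two}(a).

At odd primes the answer involves central $L$-values. Let $H^\pm$ be the
eigenspaces of complex conjugation on $H_1(X_0(p),\Z)$, and let
$e=\{0,\infty\}\in H^+\otimes\Q$ be the winding element. If $\m$ is not
Eisenstein and has odd residue characteristic, then $H^+_\m$ is free of rank one
over $\T_\m$ and contains the $\m$-component of $e$. The \emph{winding ideal}
$\mathfrak w\subset\T_\m$ is defined by $\T_\m e=\mathfrak wH^+_\m$.

\begin{theorem}[The span at odd primes]\label{thm:odd}
Let $\m$ have residue characteristic $\ell\nmid2p$. Then $\GG_\m=\T_\m b_D$ for
some admissible $-D$. Moreover:
\begin{enumerate}
\item if $\m$ is Eisenstein, then $\GG_\m=X^\vee_\m$;
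\item otherwise $\GG_\m=\mathfrak gX^\vee_\m$ for a principal ideal
$\mathfrak g$ of $\T_\m$ with $\mathfrak g^2=\mathfrak w$.
\end{enumerate}
\end{theorem}

The non-Eisenstein case uses the $\ell$-part of the Birch--Swinnerton-Dyer
formula in rank zero for newforms. If $t_\ell\notin\m$, this is a published
theorem of Skinner \cite{Skinner}, based on work of Kato and Skinner--Urban. If
$t_\ell\in\m$, we take it from the preprint \cite{FW}. Thus
Theorem~\ref{thm:odd} and the next two corollaries depend on that preprint at
non-ordinary ideals, and only there.

Fix a prime $\lambda$ of $\overline\Q$ above $\ell$. For a newform $F$ of weight
two, put $\omega_F=2\pi iF\,dz$. We normalize the periods $\Omega_F^\pm$ so that
the integrals of $\omega_F/\Omega_F^\pm$ over integral cycles of sign $\pm$ are
$\lambda$-integral and not all divisible by $\lambda$.

\begin{corollary}[Spanning on all coordinates]\label{cor:criterion}
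Let $\ell\nmid2p$. The $b_D$ with $p\nmid D$ span the Frobenius-invariant
subspace of $\F_\ell^S$ if and only if $L(f,1)/\Omega_f^+$ is a $\lambda$-unit
for every newform $f\in S_2(\Gamma_0(p))$ that has root number $+1$ and is not
Eisenstein modulo $\lambda$.
\end{corollary}

\begin{corollary}[Gross relations modulo $\ell^n$]\label{cor:curve}
Let $E/\Q$ have conductor $p$ and primitive Brandt eigenvector $v_E$. Let
$\ell\nmid2p$ be a prime with $E[\ell]$ irreducible, and let $n\ge1$. Then
$\langle v_E,b_D\rangle\equiv0\pmod{\ell^n}$ for every admissible $-D$ if and
only if $\ell^{2n}$ divides $L(E,1)/\Omega_E$.
\end{corollary}

Two questions are left open. Apart from its projection to $S_p$, we do not
determine the reduction of $\GG$ at ideals containing $p$ or $(2,t_2-1)$. We also
do not know whether Theorem~\ref{thm:two}(a) holds modulo odd primes. This is why
Theorem~\ref{thm:integral} and Corollary~\ref{cor:criterion} allow
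nonfundamental discriminants.

Over $\Q$, the cuspidal part of the span of the Gross vectors corresponds to the
newforms with $L(f,1)\ne0$. This follows from Gross's formula and Waldspurger's
nonvanishing theorem; see Parent \cite{Parent}. Gross vectors were compared with
modular symbols by Rebolledo \cite{Rebolledo}. Agashe \cite{Agashe} used Gross's
formula to connect the squareness of central values with the indivisibility of
twisted values. Such indivisibility is the missing input for
Theorem~\ref{thm:odd}(b). Ono--Skinner \cite{OS} and Bruinier \cite{Bruinier}
obtained it outside a finite set of primes $\ell$, and Prasanna \cite{Prasanna}
studied it conjecturally for a given $\ell$. We need it at every non-Eisenstein
ideal prime to $2p$, whatever its residue field, and we prove it in that form
(Proposition~\ref{prop:unit}). On the side of $S_p$, the fact that vectors of
norm less than $p$ lie in a plane is in He--Korpal--Tran--Vincent \cite{HKTV}.
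Congruences modulo powers of $2$ were used earlier by Hsia and Hung \cite{HH} to
prove linear independence of ternary theta series.

We now outline the proofs. The four-element orbits of \cite{KS} give no
information modulo an odd prime. For $D<p$, however, $m_i(D)$ is exactly half a
binary representation number. Sturm's bound for the binary theta series is twice
too large to use this. A symmetry of these series gives vanishing at a second
cusp, which recovers the factor two and proves Theorem~\ref{thm:integral}. For
Theorem~\ref{thm:two}, a vector orthogonal to $\mathcal R$ produces a mod $2$
form of weight one, and the Galois representations of such forms are unramified
at $2$.

For Theorem~\ref{thm:odd}, we deform the residual representation by allowing
ramification of order $\ell$ at one prime $Q$. The forms of weight $3/2$ attached
to the deformation have a unit coefficient below a bound that is independent of
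$Q$. So among the twists of the deformation, the smallest Selmer group occurs at
a bounded discriminant. If no residual Selmer group vanished, Chebotarev's
theorem would let us choose $Q$ so that it occurs only at large discriminants.

Section~\ref{sec:prelim} collects standard facts. Theorems~\ref{thm:integral}
and~\ref{thm:two} are proved in Sections~\ref{sec:integral} and~\ref{sec:two}.
Sections~\ref{sec:selmer} and~\ref{sec:half} construct the twist that is used in
Section~\ref{sec:odd} to prove Theorem~\ref{thm:odd} and its corollaries.
Section~\ref{sec:83} gives an example.

\section{Hecke relations and congruences of \texorpdfstring{$q$}{q}-expansions}
\label{sec:prelim}

\subsection{The Brandt module}

For $x\in X$, the series $\frac12\deg x+\sum_{D>0}\langle x,b_D\rangle q^D$ lies
in Kohnen's space of weight $3/2$ and level $4p$, and this map is Hecke
equivariant \cite[Section~12]{Gross}. So for a discriminant $-D$ and a prime
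$r\ne p$,
\begin{equation}\label{eq:hecke}
  t_rb_D=b_{Dr^2}+\leg{-D}rb_D+r\,b_{D/r^2},\qquad t_pb_D=b_D .
\end{equation}
The map $y\mapsto(\tr y,\,2y-\tr y)$ gives a bijection
\begin{equation}\label{eq:trace}
  \{y\in R_i:\Nr y=n\}\longrightarrow
  \{(s,y')\in\Z\times L_i:\Nr y'=4n-s^2\}.
\end{equation}

\begin{lemma}[Multiplicity one]\label{lem:free}
Suppose that $2\notin\m$ or $t_2-1\notin\m$. Then $X_\m$ and $X^\vee_\m$ are free
of rank one over $\T_\m$. If $\m$ is not Eisenstein, they are equal and consist
of elements of degree zero. If in addition $2\notin\m$, then $H^+_\m$ and
$H^-_\m$ are free of rank one.
\end{lemma}

\begin{proof}
For $2\notin\m$, the Gorenstein property and the assertion on $H^\pm$ come from
\cite[Chapter~II, Sections~14--16]{Mazur}. If $2\in\m$ and $t_2-1\notin\m$, the
residual representation is irreducible and not scalar at $2$, so multiplicity
one holds by \cite{Buzzard}. Emerton treats the full algebra $\T$ and deduces
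the freeness of $X_\m$, hence of its dual
\cite[Theorem~0.5 and Section~1]{Emerton}. Finally, $X^\vee/X$ and the image of
the degree map are Eisenstein modules.
\end{proof}

\subsection{Orders of vanishing modulo a prime}

Modular forms will have algebraic Fourier coefficients, and hence bounded
denominators. The words \emph{integral} and \emph{unit}, and the sign $\equiv$
between $q$-expansions, refer to the fixed prime $\lambda\mid\ell$. For
$F\ne0$, let $\ord_\lambda F$ be the least exponent at which the coefficient of
$F$ has minimal valuation. This is additive in products and unchanged by scalars.

\begin{lemma}[Sturm \cite{Sturm}]\label{lem:sturm}
If $F\ne0$ has integral weight $\kappa$ on a congruence subgroup $\Gamma$, then
\[
  \sum_{\gamma\in\Gamma\backslash\SL_2(\Z)}\ord_\lambda(F|\gamma)
  \le\frac\kappa{12}[\SL_2(\Z):\Gamma].
\]
\end{lemma}

\begin{proof}
Apply Sturm's bound in level one to the product of the $F|\gamma$.
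\end{proof}

\begin{lemma}[The $q$-expansion principle]\label{lem:qexp}
Let $n$ be prime to $\ell L$. On forms of integral weight for
$\Gamma_1(L)\cap\Gamma(n)$, the action of $\Gamma_0(L)$ preserves integrality
and congruences. If $4\mid L$, the same holds in weight $3/2$.
\end{lemma}

\begin{proof}
The first assertion is \cite[VII, Corollaire~3.12]{DR}. For the second, multiply
by $\theta=\sum_{s\in\Z}q^{s^2}$, which is invertible in $\Z[[q]]$.
\end{proof}

\section{Proof of the integral spanning theorem: vanishing at two cusps}
\label{sec:integral}

\subsection{The binary lattices}

We recall the description of $L_i$ in \cite[Propositions~3.3--3.5]{KS}, which
rests on work of Ibukiyama and of Xiao--Zhou--Deng--Qu. The classes of $S_p$ with
$j\ne0,1728$ fall into two sets $S_p^{(16)}$ and $S_p^{(p)}$. For each such $i$
there is $\alpha\in R_i$ with $\alpha^2=-p$ such that the orthogonal projection
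of $L_i$ to $\Q\alpha$ is $\Z\alpha$. Hence every vector of $L_i$ of norm less
than $p$ lies in $L_i^\perp=L_i\cap\alpha^\perp$. This lattice has determinant
$4p$ and the following shape.

\begin{itemize}
\item If $i\in S_p^{(16)}$, there are an odd prime $n$, an integer $r$ with
$n\mid r^2+p$, and an element $\beta$ of norm $n$ anticommuting with $\alpha$,
such that $L_i^\perp=\Z\beta+2K_i$, where
$K_i=\Z\beta+\Z(r+\alpha)\beta/n$. The norm form $C_i$ of $L_i^\perp$ is
primitive of discriminant $-16p$.
\item If $i\in S_p^{(p)}$, then $L_i=\Z\alpha\oplus L_i^\perp$. The norm form of
$L_i^\perp$ is $4C_i$, with $C_i$ primitive of discriminant $-p$.
\end{itemize}

Within each set, the classes $C_i^{\pm1}$ are all distinct. We use two
consequences. First, $C_i$ does not represent $p$, since otherwise it would equal
its inverse. Second, by Chebotarev's theorem some odd prime has exactly two
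representations by $C_i$ and none by the other $C_j$ of the same set
\cite[Lemma~4.2]{KS}.

\subsection{A second cusp}

For $i\in S_p^{(16)}$, the odd part of the theta series of $C_i$ is
\[
  \Phi_i(z)=\sum_{y\in\beta+2K_i}q^{\Nr y}.
\]
It is the difference of the theta series of $L_i^\perp$ and $2K_i$. So it has
weight one, level $16p$ and character $\leg{-4p}\cdot$. Its exponents are
$3$ modulo $4$.

\begin{lemma}[Halving Sturm's bound]\label{lem:half}
A nonzero rational linear combination $\Phi$ of the $\Phi_i$ satisfies
$\ord_\lambda\Phi\le p+1$, for every prime $\ell$.
\end{lemma}

\begin{proof}
Write $\mathbf e(t)=e^{2\pi it}$ and $K=K_i$. Put
$\varphi(y)=\mathbf e(\Nr(y)/8)$ on $\beta+2K$, and $\varphi=0$ elsewhere on $K$.
This function is periodic modulo $4K$, and
\[
  \Psi_i(z):=\Phi_i(z+\tfrac18)=\sum_{y\in K}\varphi(y)q^{\Nr y}.
\]
The lattice $K$ is an invertible $\Z[\alpha]$-module with
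$K\overline K=\Z[\alpha]$. So the dual of $4K$ for the form $\tr(y\bar y')$ is
$(8\alpha)^{-1}K$. For $w\in K$ we compute
\[
  \widehat\varphi(w)=\sum_{y\in K/4K}\varphi(y)\,
  \mathbf e\bigl(\tr(y\,\overline{\alpha^{-1}w})/8\bigr)
\]
in $K\otimes\Z_2=\Z_2[\alpha]\beta$. With $y=(a+b\alpha)\beta$ and
$\alpha^{-1}w=(s+t\alpha)\beta$, we get
\[
  \widehat\varphi(w)=\sum_{a=\pm1}\mathbf e\Bigl(\frac{n(1+2as)}8\Bigr)
  \sum_{b=0,2}\mathbf e\Bigl(\frac{np(b^2+2bt)}8\Bigr).
\]
This is $4\mathbf e(n/8)(-1)^{s/2}$ if $s$ is even and $t$ is odd, and zero
otherwise. As $w=(-pt+s\alpha)\beta$, this says that $\widehat\varphi=4\varphi$.
Poisson summation now gives
\[
  \Psi_i\bigl(-1/(64pz)\bigr)=-8\sqrt{-p}\;z\,\Psi_i(z).
\]
The constant does not depend on $i$, so $\Phi(z+\frac18)$ satisfies the same
identity.

Put $\phi(\tau)=\Phi(\tau/4)$. After the substitution $4z+\frac12=\tau/p$, the
identity says that $\phi|_1\gamma$ is a nonzero multiple of $\phi(\tau/p)$, where
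\[
  \gamma=\begin{pmatrix}1&-(p+1)/2\\2&-p\end{pmatrix}\in\SL_2(\Z).
\]
The form $\phi^4$ is invariant under $\Gamma_0(4p)\cap\Gamma^0(4)$ and under
$\tau\mapsto\tau+1$. It therefore has weight four on $\Gamma_0(4p)$, a group of
index $6(p+1)$, and $\ord_\lambda\phi^4=\ord_\lambda\Phi$. In
Lemma~\ref{lem:sturm} the trivial coset contributes $\ord_\lambda\Phi$. The
matrices $\gamma\mat1j01$, $0\le j<p$, give $p$ further cosets, and each
contributes $(\ord_\lambda\Phi)/p$. Hence $2\ord_\lambda\Phi\le2(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $\ell$ be any prime, and let $x\in\Z^{S_p}$ satisfy
$\sum x_im_i(D)\equiv0\pmod\ell$ for all $0<D\le p+1$ with $D\ne p$. We must show
that $x\equiv0\pmod\ell$.

When $j=0$ or $j=1728$ is supersingular, $b_3$ or $b_4$ respectively is the
corresponding standard basis vector of $\Z^S$. So these coordinates of $x$ vanish
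modulo $\ell$.

Suppose that $x_i\not\equiv0$ for some $i\in S_p^{(16)}$, and put
$\Phi=\frac12\sum_{i\in S_p^{(16)}}x_i\Phi_i$. This series has integer
coefficients. It is nonzero modulo $\ell$, as one sees at a prime represented by
$C_i$ alone. For odd $D<p$, its $D$-th coefficient is congruent to
$\sum_{S_p}x_im_i(D)$, because $S_p^{(p)}$ contributes nothing. Its $p$-th
coefficient is zero. Thus $\ord_\lambda\Phi\ge p+2$, contrary to
Lemma~\ref{lem:half}.

Suppose finally that $x_i\not\equiv0$ for some $i\in S_p^{(p)}$, and put
$F=\frac12\sum_{i\in S_p^{(p)}}x_i\theta_{C_i}$. As before, some coefficient of
positive index is prime to $\ell$. Let $n$ be the least such index. The form
$F(z)-F(2z)$ has weight one, level $2p$, integer coefficients and no constant
term, and its order $\ord_\lambda$ is $n$. Lemma~\ref{lem:sturm}, applied to its
square, gives $4n\le p+1$. A vector of even norm in
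$\Z\alpha\oplus L_i^\perp$ lies in $L_i^\perp$ or has norm at least $4p$. So the
$n$-th coefficient of $F$ is congruent to $\sum_{S_p}x_im_i(4n)\equiv0$, a
contradiction.

For the lower bound, let $p\equiv11,14\pmod{15}$ be large. Then $p$ is inert in
$\Q(\sqrt{-15})$ and splits in $\Q(\sqrt5)$. The two singular moduli of
discriminant $-15$ lie in $\Q(\sqrt5)$, so they reduce to distinct classes
$i,i'\in S_p$ other than $0$ and $1728$. Both $L_i^\perp$ and $L_{i'}^\perp$
contain a vector of norm $15$. Since the determinant is $4p$, every vector
independent of it has norm at least $4p/15$. Hence $m_i(D)=m_{i'}(D)$ for all
$D<4p/15$.
\end{proof}

\section{Gross vectors modulo \texorpdfstring{$2$}{2} and forms of weight one}
\label{sec:two}

In this section $\ell=2$.

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(a)}]
Let $x=\sum x_ie_i\in X$ be orthogonal to $\mathcal R$ modulo $2$. Put
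$c(n)=\langle x,b_n\rangle$ for positive $n$ prime to $p$, and $c(n)=0$ for all
other $n$. We know that $c(n)$ is even when $-n$ is a fundamental discriminant,
and we must prove that it is always even.

\emph{Odd indices.} The series $g=\sum c(n)q^n$ has weight $3/2$ on
$\Gamma_0(4p^2)$, and it is congruent to the weight two form $g\theta$. On the
mod $2$ forms of this weight and level, the operator $T_r$ for a prime
$r\nmid2p$ depends only on the Frobenius class of $r$ in a fixed finite extension
of $\Q$. For $n$ prime to $2p$, write $T_n$ as a polynomial in the $T_r$. In each
monomial, replace the primes by distinct primes with the same Frobenius classes.
This gives
\begin{equation}\label{eq:squarefree}
  T_n=\sum T_{n'},\qquad n'\text{ squarefree and prime to }2p.
\end{equation}
Taking first coefficients, we obtain $c(n)\equiv\sum c(n')\equiv0$. So $c(n)$ is
even for all odd $n$.

\emph{A form of weight one.} It remains to show that $h=\sum c(4n)q^n$ vanishes
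modulo $2$. Suppose that it does not. For $\zeta^3=1$ put
\[
  \Theta_\zeta=\sum_n\sum_{s\in\Z}\zeta^sc(4n-s^2)q^n\in\Z[[q]].
\]
By \eqref{eq:trace}, this is a combination of theta series of the $R_i$, weighted
by functions that are periodic modulo $3p$. It is therefore a form of weight two
on $\Gamma_1(N')$, where $N'$ is a power of $3p$. For $\zeta=1$ the character is
trivial and the level is a power of $p$. Pair $s$ with $-s$ and use the previous
step. For $\zeta\ne1$ we find
\[
  \Theta_1\equiv h,\qquad\Theta_\zeta\equiv h\vartheta,\qquad
  \vartheta=1+\sum_{s>0,\ 3\nmid s}q^{s^2}.
\]
So $\vartheta$ is a rational function on $X_1(N')$ in characteristic $2$, where
we take $9\mid N'$. Moreover
\[
  \vartheta^4+\vartheta\equiv\sum_{s>0,\ (s,6)=1}q^{s^2}
  \equiv\eta(24z)\equiv\eta(3z)^8.
\]
The last form has weight four and level $9$, and its cube $\Delta(3z)$ has no
zeros outside the cusps. Let $\mathrm{Ha}$ be the Hasse invariant. It has weight
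one, expansion $1$, and simple zeros at the supersingular points. Then
$\vartheta^4+\vartheta=\eta(3z)^8/\mathrm{Ha}^4$, so $\vartheta$ has a pole at
every supersingular point. As $\Theta_\zeta$ is regular, $\Theta_1$ vanishes at
all these points. Thus $h$ is the expansion of the Katz form
$h_1=\Theta_1/\mathrm{Ha}$, which has weight one, trivial character and
$p$-power level.

\emph{Even indices.} By Calegari--Specter \cite{CS}, the Galois
pseudo-representation attached to the Hecke algebra of mod $2$ Katz forms of
weight one and odd level is unramified at $2$. The field that it cuts out
therefore does not contain $\sqrt{-1}$. So in weight one we may choose all primes
in \eqref{eq:squarefree} to be $1$ modulo $4$. Each $-4n'$ is then fundamental,
and we get $c(4n)\equiv0$ for all odd $n$. The function $h_1/\mathrm{Ha}$ now has
zero differential, so it is a square. Its poles are at most simple, so it is
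constant. Its constant term is zero, which contradicts $h\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(b)}]
The ideal $\m$ is not Eisenstein. By Lemma~\ref{lem:free}, the module
$Y=X_\m/2X_\m$ is free of rank one over $\T_\m/2\T_\m$ and its pairing is
perfect. Let $x\in X_\m$. Since $t_n$ is self-adjoint and $\deg x=0$, the
bijection \eqref{eq:trace} gives
\begin{equation}\label{eq:diagonal}
  \langle t_nx,x\rangle\equiv\sum_ix_i\langle t_ne_i,e_i\rangle
  =\sum_i\frac{x_i}2\#\{y\in R_i:\Nr y=n\}
  \equiv\langle x,b_{4n}\rangle\pmod2.
\end{equation}
Consider the submodule
$Y_0=\{x\in Y:\langle tx,x\rangle=0\text{ for all }t\in\T\}$. We claim that
$Y_0=\mathcal R_\m^\perp$.

If $x\in\mathcal R_\m^\perp$, then by part (a) and \eqref{eq:diagonal} the mod
$2$ cusp form $\sum\langle t_nx,x\rangle q^n$ is a series in $q^p$. It has weight
two and level $p$, so it vanishes by Sturm's bound. Conversely, an element
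$x\in Y_0$ is orthogonal to every $b_{4n}$. For an odd discriminant $-D$,
relation \eqref{eq:hecke} gives $b_{4D}\equiv(t_2-1)b_D$. Hence
$\langle x,b_D\rangle=\langle(t_2-1)^{-1}x,b_{4D}\rangle=0$. This proves the
claim.

If $x_0$ generates $Y$, then $\langle tux_0,ux_0\rangle=\langle tx_0,u^2x_0\rangle$
for $u\in\T_\m/2\T_\m$. So $Y_0=\mathfrak nY$, where $\mathfrak n$ is the ideal
of elements of square zero. Its orthogonal complement is the submodule killed by
$\mathfrak n$.
\end{proof}

\section{Selmer groups, deformations, and Chebotarev}\label{sec:selmer}

In this section and the next, $\ell\nmid2p$ and $f$ is a newform of level $p$
with $a_p(f)=1$, that is, with root number $+1$. We assume that its
representation $\rb$ modulo $\lambda$ is irreducible. Write $\chi_D$ for the
character of $\Q(\sqrt{-D})$. Our aim is the following.

\begin{proposition}[A unit twist]\label{prop:unit}
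There is an admissible $-D$, prime to $\ell$, such that
$L(f\otimes\chi_D,1)/\Omega_f^-$ is a unit.
\end{proposition}

\subsection{The residual image}

Let $k_0$ be the field generated by the traces of $\rb$, and put
$k=k_0(\sqrt{-1})$. Let $V$ be the space of $\rb$ over $k$, and let $A$ be the
module of its endomorphisms of trace zero. Put $A^*=\Hom(A,k(1))\simeq A(1)$ and
$G=\rb(G_\Q)$.

\begin{lemma}\label{lem:image}
The group $G$ contains a conjugate of $\SL_2(\F_\ell)$, and
$H^1(G,A)=H^1(G,A^*)=0$.
\end{lemma}

\begin{proof}
By level lowering \cite{Ribet}, $\rb$ is ramified at $p$, so $G$ contains a
transvection. The elements of order $\ell$ generate an irreducible normal
subgroup $G_1$ of index prime to $\ell$. By Dickson's theorem, either $G_1$ is
$\SL_2$ of a finite field of characteristic $\ell$, or $\ell=3$ and
$G_1\simeq\SL_2(\F_5)\supset\SL_2(\F_3)$. In the second case $A$ is free over a
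Sylow $3$-subgroup, so $H^1(G_1,A)=0$. In the first case $H^1(G_1,A)=0$ unless
the field is $\F_5$ \cite[Lemma~2.48]{DDT}.

In the remaining case $G\subset\overline\F_5^\times\GL_2(\F_5)$. Since $\rb$ is
flat at $5$, a generator of tame inertia has eigenvalues $\{t,1\}$ with $t$ of
order $4$, or $\{t,t^5\}$ with $t$ of order $24$. Its trace is in $\F_5^\times$,
so it lies in $\GL_2(\F_5)$. Thus the character
$G\to\overline\F_5^\times/\F_5^\times$ is unramified everywhere, and
$G=\GL_2(\F_5)$. Let $U$ be the upper unipotent subgroup. Then $H^1(U,A(j))$ is a
line on which $\operatorname{diag}(t,1)$ acts by $t^{j-2}$, so it has no
invariants for $j=0,1$.
\end{proof}

It follows that $A$ is absolutely irreducible and that $-1\in[G,G]$. Also,
$\SL_2(\F_\ell)$ is generated by elements of odd order. We may therefore fix
$\sigma\in G_\Q$, trivial on every quadratic field, such that
\[
  J=\rb(\sigma)\quad\text{satisfies}\quad J^2=-1,\quad\det J=1 .
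\]
Replacing $\sigma$ by its $2$-part, we assume that it topologically generates a
pro-$2$ group.

\subsection{Lifts ramified at one more prime}

Let $N$ be the product of $p$ and of distinct odd primes $r\nmid p\ell$ with
$\rb(\Fr_r)$ conjugate to $\operatorname{diag}(-1,1)$. Consider the lifts of
$\rb$ with determinant $\cyc$ that are flat at $\ell$, have the shape
$\mat{\cyc}{*}{0}{1}$ at the primes dividing $N$, and are unramified elsewhere.
These local conditions are formally smooth. Their tangent spaces
$\mathcal L_v\subset H^1(\Q_v,A)$ have dimension $h^0(\Q_v,A)$ at primes
$v\ne\ell$, and one more at $\ell$ \cite{Ramakrishna,Taylor}. By the
Greenberg--Wiles formula, the Selmer groups $H^1_{\mathcal L}(\Q,A)$ and
$H^1_{\mathcal L^\perp}(\Q,A^*)$ have equal dimension. The next lemma is
Ramakrishna's argument.

\begin{lemma}\label{lem:rigid}
One can choose $N$ so that both groups vanish.
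\end{lemma}

\begin{proof}
Let $\xi$ and $\eta$ be nonzero classes in the two groups. Represent them by
cocycles vanishing on a complex conjugation $c$. Choose a basis with
$\rb(c)=\operatorname{diag}(-1,1)$, and let $E=\mat0100$. By
Lemma~\ref{lem:image} and irreducibility, the maps
$\tau\mapsto\tr(\rb(c)\xi(\tau))$ and $\tau\mapsto\eta(\tau)(E)$ are nonzero
homomorphisms on $\ker\rb$. Choose $\tau$ outside both kernels. Then choose a new
prime $r$ with Frobenius $\tau c$ in the field cut out by $\rb$, $\xi$ and
$\eta$.

The unramified class $\xi_r$ is nonzero. The new tangent space $\mathcal L_r$ is
spanned by a ramified class with values in $kE$, and this class pairs
nontrivially with $\eta_r$. By global reciprocity against $\eta$, every class in
the Selmer group for $Nr$ vanishes at $r$. That group is thus contained in the
old one and omits $\xi$. Repeating this step proves the lemma.
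\end{proof}

Fix such an $N$. Put $\OO=W(k)[\zeta_\ell]$ and $\varpi=\zeta_\ell-1$. Then
$\OO/\varpi^2=k[\varepsilon]$, where $\varepsilon$ is the image of $\varpi$. Call
a prime $Q\nmid2\ell N$ \emph{auxiliary} if $\rb(\Fr_Q)$ is conjugate to $J$.
Then $Q\equiv1\pmod\ell$, and we fix a Dirichlet character $\mu$ modulo $Q$ of
order $\ell$.

\begin{lemma}[The newform $f_Q$]\label{lem:lift}
For each auxiliary $Q$ there is a newform $f_Q\in S_2(\Gamma_0(NQ^2))$ whose
representation $\rho_Q$ is a lift of $\rb$ to $\OO$. It satisfies the above
conditions away from $Q$, and inertia at $Q$ acts by $\mu\oplus\mu^{-1}$. The
newforms $f_Q\otimes\mu^{\pm1}$ have level $NQ$, and their $Q$-th coefficients
reduce to the two distinct eigenvalues of $J$.
\end{lemma}

\begin{proof}
As at any Taylor--Wiles prime, each local lift at $Q$ is a sum of two characters
lifting the two eigencharacters. Over $\OO$, require the first of them to equal
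$\mu$ on inertia. This condition is formally smooth, and its tangent space
consists of the unramified classes. So the Selmer and dual Selmer groups are
those of Lemma~\ref{lem:rigid}, and the global deformation ring is $\OO$. The
resulting lift is modular by the theorem of Wiles and Taylor--Wiles
\cite[Chapter~3]{DDT}. It is ramified at each $r\mid N$, because $a_r=r+1$ would
violate the Weil bound. The other assertions follow from local--global
compatibility.
\end{proof}

\subsection{Selmer groups and central values}

Define
\[
  \mathcal N=\Bigl\{n>0:\ n\equiv7\ (\mathrm{mod}\ 8),\
  \leg{-n}r=-1\text{ for all primes }r\mid\ell N\Bigr\},
\]
and let $\DD$ be the set of squarefree elements of $\mathcal N$. For $D\in\DD$
the discriminant $-D$ is admissible.

For a finite Galois module that is flat at $\ell$, let $\Sel$ denote the group of
global classes that are flat at $\ell$ and unramified at all other primes. Put
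\[
  V_D=V\otimes\chi_D,\qquad s(D)=\dim_k\Sel(V_D).
\]
The local conditions $H^1_f(\Q_v,V_D)$ are their own annihilators under the
alternating pairing $(\ ,\ ):V_D\times V_D\to k(1)$.

\begin{lemma}[The rank zero formula]\label{lem:bsd}
Let $F$ be $f$ or $f_Q$, and let $D\in\DD$ be prime to its level. Let $W$ be the
divisible Galois module of $F\otimes\chi_D$, over a coefficient ring with
uniformizer $\varpi$, and let $\Sel(W)$ be its Bloch--Kato Selmer group.
\begin{enumerate}
\item $\Sel(W)[\varpi^n]=\Sel(W[\varpi^n])$ for all $n$.
\item The length of $\Sel(W)$ is the $\varpi$-adic valuation of
$L(F\otimes\chi_D,1)/\Omega_F^-$. Both may be infinite.
\item If this length is finite, then $s(D)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\ne\ell$ the map $\Fr_v-1$ is surjective on $W^{I_v}$. Indeed, for
$v\mid D$ this module is zero. For $v=Q$ it is $V_D$, where the eigenvalues are
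$\pm\sqrt{-1}$. For $v\mid N$ the reduction is nonsplit multiplicative, so
$\Fr_v$ acts by $-v$ on the divisible part and by $-1$ on the quotient. At good
primes we use the Weil bound. Thus all Tamagawa factors are trivial.

It also follows that the unramified classes of $W[\varpi^n]$ lie in the kernel of
$H^1(\Q_v,W[\varpi^n])\to H^1(\Q_v,W)$. Both groups have the order of
$H^0(\Q_v,W[\varpi^n])$, so they are equal. At $\ell$, the Bloch--Kato condition
induces the flat one. Since $H^0(\Q,W)=0$, this proves (a).

The newform $F'=F\otimes\chi_D$ has trivial character and level prime to $\ell$.
Its level is exactly divisible by $p$, with $a_p(F')=-1$, and its residual
representation is irreducible and ramified at $p$. For such a form, the valuation
of $L(F',1)/\Omega_{F'}^+$ is the length of $\Sel(W)$ plus the lengths of the
Tamagawa factors. If $F'$ is ordinary, this is \cite[Theorem~B]{Skinner}.
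Otherwise the residual representation is irreducible at $\ell$, and the formula
is the rank zero consequence of Kato's main conjecture, which is proved under
these hypotheses in \cite[Theorem~1.7]{FW}; see also \cite{CLW}.

To obtain (b), we check that $\Omega_{F'}^+/\Omega_F^-$ is a unit. As $\rb$ is
irreducible, periods may be normalized using all paths between cusps. Twisting by
$\chi_D$ is an integral combination of translations divided by the unit
$\sqrt{-D}$, and it reverses signs. So $\Omega_F^-$ divides $\Omega_{F'}^+$.
Likewise $\Omega_{F'}^+$ divides the minus periods of
$\sum_{(n,D)=1}a_n(F)q^n$. By Ihara's lemma \cite[Sections~4.4--4.5]{DDT}, these
generate the same module as the minus periods of $F$.

Finally, a finite $\Sel(W)$ carries a perfect alternating pairing \cite{Flach}.
With (a), this gives (c).
\end{proof}

For $F=f_Q$ and the coefficient ring $\OO$, denote the length in (b) by
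$\Lambda_Q(D)$. Part (a) gives $\Lambda_Q(D)\ge s(D)$.

\subsection{Prescribing Selmer groups by the choice of \texorpdfstring{$Q$}{Q}}

The obstruction to lifting a Selmer class modulo $\varpi^2$ is a Cassels--Tate
pairing in the sense of Morgan and Smith \cite{MS}. We compute it directly, and
show that it can be prescribed for finitely many twists at once.

\begin{proposition}[Isolating one twist]\label{prop:isolate}
Let $\mathcal F\subset\DD$ be finite and let $D_0\in\mathcal F$. There is an
auxiliary prime $Q$, with $\chi_D(Q)=1$ for all $D\in\mathcal F$, such that
\[
  \Lambda_Q(D_0)=s(D_0),\qquad
  \Lambda_Q(D)\ge2s(D)\quad(D\in\mathcal F,\ D\ne D_0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: cocycles and cochains.} Let $\Gamma\subset G_\Q$ be the common
kernel of $\rb$ and the $\chi_D$, $D\in\mathcal F$. The element $\sigma^2$ is
central in $G_\Q/\Gamma$ and acts by $-1$ on $V_D$. Hence
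\begin{equation}\label{eq:sah}
  H^1(G_\Q/\Gamma,V_D)=0 .
\end{equation}
For each $D\in\mathcal F$, choose a basis of $\Sel(V_D)$. Represent it by
cocycles that vanish on $\sigma$ and take values in the $k_0$-form $V_{D,0}$ of
$V_D$. We call these the \emph{basic} cocycles. Together they define a map
\begin{equation}\label{eq:onto}
  \Gamma\longrightarrow\bigoplus_{D\in\mathcal F}V_{D,0}^{\,s(D)} .
\end{equation}
This map is onto. Indeed, the $V_{D,0}$ are simple $\F_\ell[G_\Q]$-modules with
endomorphism field $k_0$, and their ramification shows that they are pairwise
nonisomorphic. If the image were proper, a nonzero class of some $\Sel(V_D)$
would vanish on $\Gamma$, contrary to \eqref{eq:sah}.

Define a product $V_D\times V_D\to A^*$ by $(x\cdot y)(m)=(mx,y)$. Let $a,b$ be
basic cocycles for the same $D$. Each $m\in H^0(\Q_v,A)$ preserves the isotropic
space $H^1_f(\Q_v,V_D)$. By local duality, $a\cup b\in H^2(\Q,A^*)$ is therefore
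locally trivial. By Lemma~\ref{lem:image} and Chebotarev's theorem, $H^1(\Q,A)$
has no nonzero locally trivial class. So $a\cup b=0$ by Poitou--Tate duality.
Choose a continuous cochain $u=u_{a,b}$ with $du=a\cup b$, that is,
\[
  u(gh)=u(g)+gu(h)-a(g)\cdot gb(h).
\]
It is a cocycle on the pro-$2$ group generated by $\sigma$, so we may arrange
that $u(\sigma)=0$. It is additive on $[\Gamma,\Gamma]$, and
\[
  u([g,h])=a(h)\cdot b(g)-a(g)\cdot b(h)\qquad(g,h\in\Gamma).
\]

\emph{Step 2: the prime $Q$.} We shall only apply the proposition when $s(D_0)$
is even, and \textbf{we include this in its hypotheses}; it is necessary by
Lemma~\ref{lem:bsd}(c). Let $a_1,\dots,a_{2d}$ be the basic cocycles for $D_0$.
Choose $x\in V_{D_0,0}$ with $(Jx,x)\ne0$. By \eqref{eq:onto} there are
$g_j,h_j\in\Gamma$ with $a_{2j-1}(g_j)=a_{2j}(h_j)=x$, and with all other values
of basic cocycles on them equal to zero. Put $z=\prod_j[g_j,h_j]$. Then the
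matrix
\begin{equation}\label{eq:matrix}
  \bigl(u_{a,b}(z)(J)\bigr)_{a,b}
\end{equation}
is invertible for $D=D_0$ and zero for the other $D\in\mathcal F$.

Let $\Sigma$ be a finite set of primes, containing the divisors of $2\ell N$,
outside which all these characters, cocycles and cochains are unramified. Let
$G_\Sigma$ be the Galois group of the maximal extension unramified outside
$\Sigma$ and $\infty$. Take a finite quotient of $G_\Sigma$ through which they
all factor, together with $\rb$ and cocycles representing the finite group
$H^1(G_\Sigma,A^*)$. Choose $Q\notin\Sigma$, and a decomposition group at $Q$,
with $\Fr_Q=z\sigma$ in this quotient.

Then $Q$ is auxiliary and $\chi_D(Q)=1$. The basic cocycles vanish on
$G_{\Q_Q}$. Each $u_{a,b}$ restricts to an unramified cocycle there, with value
$u_{a,b}(z)$ on Frobenius. Every class of $H^1(G_\Sigma,A^*)$ is trivial at $Q$,
because its cocycles vanish on $z$ and $\sigma$ generates a pro-$2$ group.

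\emph{Step 3: the first-order deformation.} Write
$\rho_Q\equiv(1+\varepsilon\xi)\rb\pmod{\varpi^2}$, where $\xi$ is a cocycle with
values in $A$. On inertia at $Q$, it is a nonzero homomorphism into $kJ$. By
reciprocity and Step~2, $(\xi_v)_{v\in\Sigma}$ is orthogonal to
$H^1(G_\Sigma,A^*)$. By Poitou--Tate it comes from a class of
$H^1(G_\Sigma,A)$. That class lies in $H^1_{\mathcal L}(\Q,A)=0$. So for
$v\in\Sigma$ we may write $\xi|_{G_{\Q_v}}=dm_v$ with $m_v\in A$.

\emph{Step 4: the obstruction.} Fix $D\in\mathcal F$, and let $W$ belong to
$f_Q\otimes\chi_D$. Then $W[\varpi^2]$ is $V_D\oplus\varepsilon V_D$, with the
action twisted by $1+\varepsilon\xi$. Let $a$ be a linear combination of basic
cocycles, and extend $u_{a,b}$ linearly. The lifts of $a$ are the cochains
$a+\varepsilon a'$ with $da'=-\xi\cup a$.

There are local solutions $a'_v$. Take $a'_v=-m_va$ for $v\in\Sigma$, take
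$a'_Q=0$, and take an unramified solution at the other primes. So $\xi\cup a$ is
locally trivial. By \eqref{eq:sah} and Poitou--Tate, a global solution $a'$
exists. The lift $a+\varepsilon a'$ satisfies the Selmer condition at $v$ exactly
when
\[
  \delta_v=[a'-a'_v]\in H^1_f(\Q_v,V_D).
\]
For $v\in\Sigma$, this is because $x\mapsto(1-\varepsilon m_v)x$ splits
$W[\varpi^2]$ locally into two copies of $V_D$. At $Q$ all local cohomology
vanishes, and elsewhere everything is unramified. By Poitou--Tate again, $a$
lifts to $\Sel(W[\varpi^2])$ if and only if $\sum_v\inv_v(\delta_v\cup b)=0$ for
every basic $b$.

The cochain $a'\cup b-\xi\cup u_{a,b}$ is a global $2$-cocycle, so its invariants
sum to zero. Therefore
\[
  \sum_v\inv_v(\delta_v\cup b)=\sum_v\inv_v(\xi\cup u_{a,b}-a'_v\cup b).
\]
For $v\in\Sigma$, the cocycle on the right is $d(m_v\cup u_{a,b})$. For
$v\notin\Sigma\cup\{Q\}$, it is inflated from $\widehat\Z$. Only $v=Q$
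contributes. By the duality between tame and unramified classes, its term is
$\kappa\,u_{a,b}(z)(J)$, where $\kappa\ne0$ is independent of $a$ and $b$.

So the image of $\varpi:\Sel(W)[\varpi^2]\to\Sel(W)[\varpi]=\Sel(V_D)$ is the
left kernel of \eqref{eq:matrix}. For $D=D_0$ this image is zero. Then $\Sel(W)$
is killed by $\varpi$ and has length $s(D_0)$. For the other $D$ the map is onto,
and $\Sel(W)[\varpi^2]$ has length $2s(D)$.
\end{proof}

\section{Forms of weight \texorpdfstring{$3/2$}{3/2} and the unit twist}
\label{sec:half}

Put $M=(8\ell N)^3$, and let $Q$ be auxiliary. For $\nu=\mu^{\pm1}$, let
$\mathcal S_\nu$ be the space of forms $g=\sum c(n)q^n\in S_{3/2}(MQ,\nu)$ that
are supported on $\mathcal N$ and satisfy $g|T_{r^2}=\nu(r)a_r(f_Q)g$ for all
primes $r\nmid MQ$. These conditions are defined over $\overline\Q$, so we again
take algebraic coefficients. Put $\DD_Q=\{D\in\DD:\chi_D(Q)=1\}$, and normalize
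the $\lambda$-adic valuation by $\val\varpi=1$.

\begin{lemma}[Shimura, Waldspurger]\label{lem:wald}
\leavevmode
\begin{enumerate}
\item If $D\in\DD_Q$ and $\Lambda_Q(D)<\infty$, then some $g\in\mathcal S_\mu$
has $c(D)\ne0$.
\item If $g\in\mathcal S_\nu$ and $D,D'\in\DD_Q$, then
$2\val c(D)+\Lambda_Q(D')=2\val c(D')+\Lambda_Q(D)$.
\item If $g\in\mathcal S_\nu$ and $D\in\DD$, then $\val c(Dm^2)\ge\val c(D)$ for
all $m$. Moreover $c(Q^2n)=a_Q(f_Q\otimes\nu)c(n)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The newform $f_Q\otimes\nu$ has odd level $NQ$, and the characters of its
principal series components are even. So \cite[Th\'eor\`eme~1]{Waldspurger}
applies to it. That theorem gives forms of level $4NQ$ and character $\nu$ with
the required eigenvalues. Their $D$-th coefficient is a nonzero multiple of a
square root of $L(f_Q\otimes\chi_D,1)$, times explicit local factors. For
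squarefree $D$ prime to $2NQ$, these factors can be taken nonzero when
$\chi_D(r)=-a_r(f_Q)$ for all $r\mid N$, as is the case on $\DD$. Discarding the
exponents outside $\mathcal N$ is a combination of twists by real characters
modulo $8\ell N$. With Lemma~\ref{lem:bsd}(b), this proves (a).

In (b), $D/D'$ is a square in $\Q_v$ for every $v\mid MQ$. By
\cite[Corollaire~2]{Waldspurger},
\[
  c(D)^2L(f_Q\otimes\chi_{D'},1)\,\nu(D'/D)\sqrt{D'}
  =c(D')^2L(f_Q\otimes\chi_D,1)\sqrt D .
\]
Now take valuations and use Lemma~\ref{lem:bsd}(b).

The $D$-th Shimura lift of $g$ has level $MQ/2$ \cite{Cipra}. It is therefore a
combination of the forms $(f_Q\otimes\nu)(dz)$ with $d\mid M$. For $m$ prime to
$M$, this gives
\[
  \sum_{d\mid m}\nu(d)\chi_D(d)\,c(Dm^2/d^2)=c(D)\,a_m(f_Q\otimes\nu).
\]
Part (c) follows, since $\nu(Q)=0$ and $c(Dm^2)=0$ for the other $m$.
\end{proof}

\begin{lemma}[A bound independent of $Q$]\label{lem:uniform}
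Put $B=[\SL_2(\Z):\Gamma_0(M)]/6$. If $\mathcal S_\mu\ne0$, then some integral
form in $\mathcal S_\mu\cup\mathcal S_{\mu^{-1}}$ has a unit coefficient of index
at most $B$.
\end{lemma}

\begin{proof}
Take an integral $g\in\mathcal S_\mu$ with $g\not\equiv0$. The group
$\Gamma_0(M)$ acts on forms for $\Gamma_0(M)\cap\Gamma(Q)$ through
$\SL_2(\F_Q)$. Using this action, put
\[
  g^*=\sum_{a\in\F_Q}g\big|\mat0{-1}10\mat1a01,\qquad h=g+g^* .
\]
The form $g^*$ has level $MQ$ and character $\mu^{-1}$, and it is integral by
Lemma~\ref{lem:qexp}. Adelically, the action is that of $\SL_2(\Z_Q)$. It
commutes with the unipotent groups at the primes dividing $M$, so $g^*$ is
supported on $\mathcal N$. It also commutes with the spherical Hecke operator at
$r\nmid MQ$, which acts as $\nu(r)^{-1}T_{r^2}$ on forms of character $\nu$.
Hence $g^*\in\mathcal S_{\mu^{-1}}$.

By Lemmas~\ref{lem:wald}(c) and~\ref{lem:lift}, $g$ and $g^*$ are eigenforms of
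$U_{Q^2}$ with incongruent eigenvalues. Therefore $h\not\equiv0$. The form $h$ is
a sum of translates of $g$ over representatives of
$\Gamma_0(MQ)\backslash\Gamma_0(M)$. An element $\gamma\in\Gamma_0(M)$ permutes
these translates up to values of $\mu$, and these values are congruent to $1$. So
$h|\gamma\equiv h$. Apply Lemma~\ref{lem:sturm} to $h\theta$ on
$\Gamma_0(M)\cap\Gamma(Q)$, keeping only the cosets inside $\Gamma_0(M)$. The
factor $\#\SL_2(\F_Q)$ cancels, and $\ord_\lambda h\le B$. One of $g$ and $g^*$
has a unit coefficient at this index.
\end{proof}

The next lemma is a variant of an argument of Bruinier \cite{Bruinier}.

\begin{lemma}[Infinitely many square classes]\label{lem:classes}
Let $g\not\equiv0$ be an integral cusp form of weight $3/2$, level $L$ and any
character. Suppose that $g|T_{r^2}=a_r(f_Q)g$ for all primes $r\equiv1\pmod L$.
Then the indices of its unit coefficients meet infinitely many square classes.
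\end{lemma}

\begin{proof}
Suppose that these indices have only finitely many squarefree parts. Enlarge $L$
so that it is divisible by $\ell$ and by four times each of them. Since
$-1\in[G,G]$, there is a prime $r=1+bL$ with $a_r(f_Q)\equiv-2$. Write
$U=U_{r^2}$, and let $\mathsf V$ be the substitution $q\mapsto q^{r^2}$. At an
index $n$ of a unit coefficient, either $\leg{-n}r=1$ or $r^2\mid n$. So the
Hecke relation reads
\[
  -2g\equiv g|U+(g-g|U|\mathsf V)+g|\mathsf V,
  \qquad\text{that is,}\qquad
  3g+g|U\equiv(g|U-g)|\mathsf V .
\]
If both sides of the last congruence vanished, we would have $4g\equiv0$. Hence
$F=(3g+g|U)^4$ is a cusp form on $\Gamma_1(L)\cap\Gamma_0(r)$ whose reduction is
a nonzero series in $q^{r^2}$.

Put $F_1(z)=F(z/r)$ and $F_2(z)=F_1(z/r)$. By Lemma~\ref{lem:qexp}, $\Gamma_1(L)$
acts on reductions. The reduction of $F_1$ is fixed by
$\Gamma_1(L)\cap\Gamma^0(r)$ and by $\mat1101$, and these generate $\Gamma_1(L)$.
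The same argument then applies to $F_2$. Apply the identity
\[
  \mat r001\mat1bLr=\mat rbL1\mat100r
\]
to $F_2$. Since $r\equiv1\pmod\ell$, it gives $F_2(rz)\equiv F_2(z/r)$. This is
impossible for a nonzero series without constant term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
All twists $f\otimes\chi_D$ with $D\in\DD$ have root number $+1$, so one of them
has nonzero central value \cite{FH}. By Lemma~\ref{lem:bsd}, some $s(D)$ is even.
Let $s$ be the least even value of $s(D)$ on $\DD$. The same lemma shows that
$\Lambda_Q(D)\ge s$ for all $D\in\DD_Q$, and that equality forces $s(D)=s$.

We first show that $s(D)=s$ for infinitely many $D$. Take one such $D_1$.
Proposition~\ref{prop:isolate} gives $Q$ with $D_1\in\DD_Q$ and
$\Lambda_Q(D_1)=s$. Take $g\in\mathcal S_\mu$ with $c(D_1)\ne0$, and keep only
the terms with $\leg{-n}Q=1$. Scale the resulting form so that it is integral and
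not congruent to zero. By Lemma~\ref{lem:wald}(b) and (c), a unit coefficient can
occur only at an index $Dm^2$ with $\Lambda_Q(D)=s$. Lemma~\ref{lem:classes}
proves the claim.

Now suppose that $s>0$. Choose $D_0>B$ with $s(D_0)=s$. Apply
Proposition~\ref{prop:isolate} to the set consisting of $D_0$ and all $D\in\DD$
with $D\le B$. For the resulting $Q$ we have $\Lambda_Q(D_0)=s$, so
$\mathcal S_\mu\ne0$. For $D\le B$, the length $\Lambda_Q(D)$ is infinite if
$s(D)$ is odd, and at least $2s>s$ otherwise. By Lemma~\ref{lem:wald}(b) and (c),
every integral form in $\mathcal S_\mu\cup\mathcal S_{\mu^{-1}}$ then has
$c(n)\equiv0$ for all $n\le B$. This contradicts Lemma~\ref{lem:uniform}.

Hence $s(D)=0$ for some $D\in\DD$. Lemma~\ref{lem:bsd}, applied to $f$, completes
the proof.
\end{proof}

\section{The span at odd primes and its application to elliptic curves}
\label{sec:odd}

\subsection{Eisenstein ideals}

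Let $\m$ be Eisenstein, and put $w=\prod w_i$. The map $w\deg:X^\vee\to\Z$ is
onto, and $\T$ acts on its target by the Eisenstein eigenvalues. By
Lemma~\ref{lem:free}, an admissible $b_D$ generates $X^\vee_\m$ as soon as $\ell$
does not divide
\[
  w\deg b_D=\frac{2w\,h(-D)}{\#\OO_{-D}^\times}.
\]
If $p\equiv2\pmod3$, take $D=3$. If $p\equiv7\pmod{12}$, take $D=4$. If
$p\equiv1\pmod{12}$, then $w=1$. For $p\equiv1\pmod4$ and any odd $\ell$, there
is an imaginary quadratic field in which $p$ is inert and whose class number is
prime to $\ell$ \cite[Theorem~0.0.1]{Wiles}. This proves Theorem~\ref{thm:odd}
for Eisenstein $\m$.

\subsection{Non-Eisenstein ideals}

If $t_p+1\in\m$, then $\GG_\m$ and $\mathfrak w$ both vanish. So assume that
$t_p-1\in\m$. For admissible $-D$, the twisted winding element
$e_D=\sum_{a\bmod D}\chi_D(a)\{a/D,\infty\}$ lies in $H^-$, and
\[
  \int_{e_D}\omega_f=\pm\sqrt{-D}\,L(f\otimes\chi_D,1).
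\]
Here and below, the signs do not depend on $f$. Apply
Proposition~\ref{prop:unit} to one newform belonging to $\m$, and call the
resulting discriminant $-D_0$. Since $H^-_\m$ is free of rank one, $e_{D_0}$
generates it. In particular, $L(f\otimes\chi_{D_0},1)\ne0$ for every $f$
belonging to $\m$.

\begin{lemma}[One generator]\label{lem:cyclic}
We have $\GG_\m=\T_\m b_{D_0}$.
\end{lemma}

\begin{proof}
For $f$ belonging to $\m$, let $g_f=\sum c_f(n)q^n$ be the corresponding newform
in Kohnen's space, with real coefficients. Let $-D\ne-D_0$ be admissible. Kohnen
\cite[Theorem~3 and Corollary~1]{Kohnen} proves that
\[
  \frac{c_f(D)c_f(D_0)}{\|g_f\|^2}=-\frac2{\|f\|^2}\int_Cf\,dz,\qquad
  \frac{c_f(D_0)^2}{\|g_f\|^2}
  =\frac{2\sqrt{D_0}}{\pi\|f\|^2}L(f\otimes\chi_{D_0},1).
\]
Here $C$ is an integral combination of closed geodesics of discriminant $DD_0$
that does not depend on $f$. Thus $c_f(D_0)\ne0$, and
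\[
  \frac{c_f(D)}{c_f(D_0)}=\pm\frac12\int_C\omega_f\Big/\int_{e_{D_0}}\omega_f .
\]
The left side is real, so we may replace $C$ by its projection $C^-$ to
$H^-[1/2]$. Write $\pm\frac12C^-=t\,e_{D_0}$ with $t\in\T_\m$. Then
$c_f(D)/c_f(D_0)$ is the eigenvalue of $t$ on $f$. If $v_f$ is the Brandt
eigenvector of $f$, then $\sum\langle v_f,b_n\rangle q^n$ is a multiple of $g_f$,
by multiplicity one in Kohnen's space. So $b_D-tb_{D_0}$ is orthogonal to every
$v_f$ belonging to $\m$, and it vanishes in $X^\vee_\m$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:odd}]
Put $(f,f)=i\int_{X_0(p)}\omega_f\wedge\overline{\omega_f}$, and let a subscript
$f$ denote the $f$-component. Gross's formula \cite[Proposition~13.5]{Gross} and
Riemann's bilinear relation give
\[
  \langle b_{D_0,f},b_{D_0,f}\rangle
  =\frac{\sqrt{D_0}\,L(f,1)L(f\otimes\chi_{D_0},1)}{(f,f)}
  =\pm\tfrac12\,e_f\bullet e_{D_0,f},
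\]
where $\bullet$ is the intersection pairing. Consequently
\begin{equation}\label{eq:gross}
  \langle tb_{D_0},b_{D_0}\rangle=\pm\tfrac12\,te\bullet e_{D_0}
  \qquad(t\in\T_\m).
\end{equation}
Choose generators $x_0$ of $X_\m=X^\vee_\m$ and $\gamma$ of $H^+_\m$. Write
$b_{D_0}=\beta x_0$ and $e=\omega\gamma$ with $\beta,\omega\in\T_\m$. Both
pairings are perfect at $\m$. So each of the functionals
$t\mapsto\langle tx_0,x_0\rangle$ and $t\mapsto t\gamma\bullet e_{D_0}$ is a
$\T_\m$-basis of $\Hom(\T_\m,\Z_\ell)$. By \eqref{eq:gross}, $\beta^2$ is a unit
times $\omega$. With Lemma~\ref{lem:cyclic}, the theorem follows for
$\mathfrak g=(\beta)$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
The Frobenius-invariant part of $\Z_\ell^S$ is the sum of the $X^\vee_\m$ with
$\ell\in\m$ and $t_p-1\in\m$. By Theorem~\ref{thm:odd} and Nakayama's lemma,
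spanning is equivalent to $\mathfrak w=\T_\m$ for the non-Eisenstein ideals among
these. The eigenvalue of a generator of $\mathfrak w$ on a newform $f$ is
$L(f,1)/\Omega_f^+$, up to a unit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Let $\m$ be the ideal attached to $E[\ell]$, and let $\psi:\T_\m\to\Z_\ell$ give
the eigenvalues of $E$. The map $\langle v_E,\cdot\rangle:X^\vee\to\Z$ is onto
and Hecke equivariant. So the numbers $\langle v_E,b_D\rangle$ with $-D$
admissible generate the ideal $\psi(\mathfrak g)$ of $\Z_\ell$. Its square
$\psi(\mathfrak w)$ is generated by $L(E,1)/\Omega^+_{f_E}$. Finally,
$\Omega^+_{f_E}/\Omega_E$ is an $\ell$-adic unit. Indeed, the Manin constant of
the optimal curve is prime to $\ell$ by a theorem of Mazur, and $E$ is linked to
that curve by an isogeny of degree prime to $\ell$.
\end{proof}

\section{The case \texorpdfstring{$p=83$}{p=83}}\label{sec:83}

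The norm forms of the six lattices $L_i^\perp$ can be read from
\cite[Section~7]{KS}. For $D<83$ they give the integers $m_i(D)$ exactly:
\[
\begin{array}{cl|cccccc|cc}
\toprule
j&L_i^\perp&D=3&4&7&11&12&16&23&68\\
\midrule
0 &[3,-2,111] &1&0&0&0&1&0&0&0\\
68&4[1,1,21]  &0&1&0&0&0&1&0&0\\
28&[7,4,48]   &0&0&1&0&0&0&0&1\\
17&[11,-6,31] &0&0&0&1&0&0&0&0\\
50&4[3,1,7]   &0&0&0&0&1&0&0&1\\
67&[16,-12,23]&0&0&0&0&0&1&1&0\\
\bottomrule
\end{array}
\]
The first six columns form a unipotent matrix, so they generate $\Z^{S_{83}}$.
In this example the nonfundamental values $12$ and $16$ can be replaced by $68$
and $23$. Thus for $p=83$ the admissible Gross vectors alone generate
$\Z^{S_{83}}$.

\end{document}
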